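# Sharp time regularity for backward stochastic differential equations with general data and application to numerical solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time regularity of the process $Z$ in a backward stochastic differential equation whose data need not come from a forward diffusion. Hu, Nualart and Song proved that $Z$ is $\frac12$-Hölder continuous in $L^p$ when the data have two Malliavin derivatives and the generator has bounded second derivatives. We show that one Malliavin derivative and a Lipschitz generator suffice, up to a sharp logarithmic factor. For twice differentiable data, we find the exact continuity condition on the gradient of the generator that removes the logarithm. We deduce sharp rates of convergence for the Euler scheme.

## 1. Introduction

We consider the scalar backward stochastic differential equation (BSDE)
$$Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr-\int_t^TZ_r\,dW_r,\qquad 0\le t\le T,\tag{1.1}$$
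driven by a one-dimensional Brownian motion $W$, with terminal value $\xi$ and random generator $f$. Such equations go back to Bismut [1] and Pardoux and Peng [13]; see [6] for a survey.

The error of a time discretization of (1.1) along $\pi=\{0=t_0<\dots<t_N=T\}$ is governed by
$$\mathcal R(\pi)=\sum_i\int_{t_i}^{t_{i+1}}\|Z_r-\bar Z_i\|_2^2\,dr,\qquad \bar Z_i=\frac1{t_{i+1}-t_i}\mathbb E\Big(\int_{t_i}^{t_{i+1}}Z_r\,dr\,\Big|\,\mathcal F_{t_i}\Big);$$
see Bouchard and Touzi [2] and Zhang [14]. Zhang proved that $\mathcal R(\pi)\le K|\pi|$ when the data are Lipschitz functionals of a diffusion. Other results in the forward–backward setting are due to Imkeller and dos Reis [10] and to Geiss, Geiss and Gobet [7].

For general data, Hu, Nualart and Song [9, Theorem 2.6] proved that
$$\|Z_t-Z_s\|_p\le K|t-s|^{1/2}.\tag{1.2}$$
They assume that $2\le p<q/2$, that $\xi\in\mathbb D^{2,q}$, and that
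$$\|D_\theta\xi-D_{\theta'}\xi\|_p\le K|\theta-\theta'|^{1/2},\qquad \|D_\theta\xi\|_q+\|D_xD_\theta\xi\|_q\le K.\tag{1.3}$$
They also require bounded second derivatives of $f$ in $(y,z)$ and two Malliavin derivatives of $f$. Diaz-Lozano and Di Nunno [5] recently obtained a Volterra version under hypotheses of the same order; see also their numerical work [4]. Geiss and Ylinen [8] treat much rougher data, but their path estimates concern $Y_t-Y_s$ and $\int_s^t|Z_r|^2dr$ rather than the increments of $Z$.

The aim of this paper is to determine which of these hypotheses are needed. Put $h=|t-s|$.

Our first result, Theorem 2.4, uses no second derivative of any kind. If the generator is Lipschitz and the first Malliavin derivative of the data has modulus of continuity $\omega$ in $L^p$, then
$$\|Z_t-Z_s\|_p\le C\sqrt h\Big(1+\int_h^{2T}\frac{\omega(r)}{r^{3/2}}\,dr\Big)$$
away from $T$. We also give a necessary and sufficient condition for this bound to hold up to $T$. For $\omega(r)=\sqrt r$, as in (1.3), the bound is of order $\sqrt h\log(1/h)$. It is attained already for $f=0$.

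Our second result, Theorem 2.8, keeps (1.3) and concerns generators $g(t,X_t,y,z)$, where $X$ is an adapted Hilbert space valued process satisfying the analogue of (1.3). If $\nabla g$ has modulus of continuity $\varpi$, then
$$\|Z_t-Z_s\|_p\le C\sqrt h\Big(1+\int_0^{\log(T/h)}\frac{\varpi(e^{-x})}{\sqrt x}\,dx\Big).$$
Hence (1.2) holds if $\int_0^\infty\varpi(e^{-x})x^{-1/2}dx<\infty$. For concave $\varpi$ we show that this condition is also necessary for (1.2) to hold throughout the class. For merely Lipschitz $g$ the bound is $\sqrt{h\log(1/h)}$, which is sharp.

In particular, the natural conjecture that (1.3) implies (1.2) for every Lipschitz generator is false. For $f(z)=z^+$ and $p=2$, even the estimate $\mathcal R(\pi)\le K|\pi|$ can fail.

We take from [6, 9] the identity $Z_t=D_tY_t$ and the use of the linearized equation. Gaussian integration by parts was used for BSDEs by Ma and Zhang [11], and the resampling in Lemma 2.10 follows [7, 8]. The main new step is to use the symmetry of a double integration by parts to telescope the second derivative along dyadic scales. Under (1.3), the resulting sum is essentially a martingale indexed by the scale.

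Section 2 contains the regularity theorems and the examples showing that they are sharp. Section 3 treats the Euler scheme.

## 2. Malliavin calculus and the regularity of $Z$

### 2.1. Notation and preliminaries

The filtration $(\mathcal F_t)$ is the augmented filtration of $W$, and $\mathbb E_t=\mathbb E(\cdot\,|\mathcal F_t)$. Random variables may take values in a separable Hilbert space. We write $\|u\|_{H^p}=\|(\int_0^T|u_r|^2dr)^{1/2}\|_p$. For $e\in\mathbf H=L^2([0,T])$ we put $W(e)=\int e\,dW$ and $D_eF=\int e(\theta)D_\theta F\,d\theta$. The spaces $\mathbb D^{k,p}$ and $\mathbb L^{1,2}_a$ are as in [9, 12].

For $I=(t,v]$, let $\mathbb E^I$ be the conditional expectation given the increments of $W$ outside $I$. Thus $\mathbb E^{(t,T]}=\mathbb E_t$. Let $e$ vanish outside $I$ and let $p\ge2$. We use three standard facts:
$$\mathbb E^I[FW(e)]=\mathbb E^I[D_eF],\qquad F\in\mathbb D^{1,r},\ r>1,\tag{2.1}$$
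$$\|\mathbb E_t[FW(e)]\|_p\le\|e\|_{\mathbf H}\|F\|_p,\tag{2.2}$$
$$\|F-\mathbb E^IF\|_p\le C_p|I|^{1/2}\operatorname*{ess\,sup}_{x\in I}\|D_xF\|_p,\qquad F\in\mathbb D^{1,2}.\tag{2.3}$$
The first is Gaussian integration by parts, and the second is the conditional Cauchy–Schwarz inequality. The third follows from the Clark–Ocone formula on $I$, with the other increments frozen, and the Burkholder–Davis–Gundy (BDG) and Minkowski inequalities.

We also use the following a priori estimate [3]. If $a,b$ are progressively measurable and bounded by $L$, then the BSDE with terminal value $\zeta$ and generator $a_ry+b_rz+\phi(r)$ has a solution $(U,V)$ satisfying
$$\Big\|\sup_r|U_r|\Big\|_p+\|V\|_{H^p}\le C_{p,T,L}\Big(\|\zeta\|_p+\Big\|\int_0^T|\phi(r)|\,dr\Big\|_p\Big).\tag{2.4}$$

### 2.2. The linearized equation

**Assumption 2.1.** Fix $p\ge2$.

(i) We have $\xi\in\mathbb D^{1,2}$ and $\|f(\cdot,0,0)\|_{H^2}<\infty$, and $f$ is $L$-Lipschitz in $(y,z)$.

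(ii) We have $Y,Z\in\mathbb L_a^{1,2}$. There are progressively measurable processes $a,b$ bounded by $L$, and $\phi_\theta$ vanishing on $[0,\theta)$, with the following property. Let $(U^\theta,V^\theta)$ solve
$$U^\theta_t=D_\theta\xi+\int_t^T\big(a_rU_r^\theta+b_rV_r^\theta+\phi_\theta(r)\big)dr-\int_t^TV_r^\theta\,dW_r.\tag{2.5}$$
Then, for almost every $\theta$, we have $(D_\theta Y,D_\theta Z)=(U^\theta,V^\theta)$ on $[\theta,T]$ and $Z_\theta=U_\theta^\theta$.

(iii) There are a version of $D\xi$ with $D_T\xi\in L^p$ and a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for all $\theta,\theta'\in[0,T]$,
$$\|D_\theta\xi-D_{\theta'}\xi\|_p+\Big\|\int_0^T|\phi_\theta(r)-\phi_{\theta'}(r)|\,dr\Big\|_p\le\omega(|\theta-\theta'|).$$

**Remark 2.2.** Condition (ii) is the usual first-order differentiability of the solution [6, Proposition 5.3], with $\phi_\theta(r)=(D_\theta f)(r,Y_r,Z_r)$. Under the hypotheses of [9, Theorem 2.6], it is part (a) of that theorem. Moreover, (iii) then holds with $\omega(h)=C\sqrt h$, by the first-order conditions (2.13), (2.14), (2.16) and (2.19) of [9].

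The following routine lemma shows that (ii) does not require a differentiable generator.

**Lemma 2.3.** *Let $\mathcal X$ be a separable Hilbert space, $X\in\mathbb L_a^{1,2}(\mathcal X)$ and $\xi\in\mathbb D^{1,2}$. Let $f(t,y,z)=g(t,X_t,y,z)$, where $g$ is deterministic and $L$-Lipschitz in $(x,y,z)$, with $g(\cdot,0,0,0)\in L^2([0,T])$. Then (i) and (ii) hold with $\phi_\theta(r)=\langle c_r,D_\theta X_r\rangle$ for a progressively measurable $c$ bounded by $L$. If $g$ is $C^1$ in $(x,y,z)$, one can take $(c,a,b)_r=\nabla g(r,X_r,Y_r,Z_r)$.*

*Proof.* Let $\Theta\in\mathbb L_a^{1,2}(\mathcal X\times\mathbb R^2)$. Approximate $g$ by smooth $L$-Lipschitz functions $g_n$, using finite-dimensional projections and mollification. Let $(c,a,b)$ be a weak-$*$ limit point of $\nabla g_n(\cdot,\Theta)$. Since $D$ is closed,
$$D_\theta[g(r,\Theta_r)]=\langle(c,a,b)_r,D_\theta\Theta_r\rangle.$$
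For $g$ of class $C^1$, this holds with $\nabla g(r,\Theta_r)$ by the ordinary chain rule.

It follows from [6, Lemma 5.1] that the Picard iterates $(Y^n,Z^n)$ belong to $\mathbb L^{1,2}_a$. Their derivatives solve BSDEs whose drifts are bounded by $L(|D_\theta X|+|D_\theta Y^{n-1}|+|D_\theta Z^{n-1}|)$. For large $\lambda$, the usual energy estimate shows that
$$N_n=\mathbb E\iint e^{\lambda r}\big(|D_\theta Y^n_r|^2+|D_\theta Z_r^n|^2\big)\,dr\,d\theta$$
satisfies $N_n\le C+N_{n-1}/2$. Hence $Y,Z\in\mathbb L^{1,2}_a$, by [12, Lemma 1.2.3]. Differentiating (1.1) gives (ii). ∎

Under Assumption 2.1, put $\eta=\int_0^TZ_r\,dW_r$. Its derivative has the version
$$G_\theta:=U_\theta^\theta+\int_\theta^TV_r^\theta\,dW_r=D_\theta\xi+\int_\theta^T\big(a_rU_r^\theta+b_rV_r^\theta+\phi_\theta(r)\big)dr.\tag{2.6}$$
We always use the version $Z_t=\mathbb E_tG_t$. For $s\le t$ set
$$\mu(s,t)=\|\mathbb E_tG_s-\mathbb E_sG_s\|_p=\Big\|\int_s^tV_r^s\,dW_r\Big\|_p,\qquad \tau(s)=\|D_T\xi-\mathbb E_sD_T\xi\|_p.$$
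The function $\mu(s,\cdot)$ is nondecreasing, and
$$\|Z_t-Z_s\|_p\le\|G_t-G_s\|_p+\mu(s,t).\tag{2.7}$$

Apply (2.4) to $(U^s,V^s)$ and to $(U^t-U^s,V^t-V^s)$. Then use (2.6), together with the BDG inequality for the term $\int_s^tb_rV^s_rdr$. With $h=t-s$, this gives
$$\mu(s,t)\le C,\qquad \|G_t-G_s\|_p\le C\big(\omega(h)+h+\sqrt h\,\mu(s,t)\big).\tag{2.8}$$
Here and in Section 2.3, $C$ depends only on $p,T,L,\omega(T)$ and $\|D_T\xi\|_p$.

### 2.3. Data with one Malliavin derivative

Define
$$\Psi(h)=\sqrt h\Big(1+\int_h^{2T}\omega(r)r^{-3/2}dr\Big).$$
Our first main result is the following.

**Theorem 2.4.** *Under Assumption 2.1, for all $0\le s<t\le T$,*
$$\|Z_t-Z_s\|_p+\mu(s,t)\le C\,\Psi(t-s)+C\,\tau(s)\sqrt{\frac{t-s}{T-s}}.$$

The proof rests on a dyadic lemma. Fix $s<T$ and set
$$\ell_k=2^{-k}(T-s),\qquad s_k=s+\ell_k,\qquad o_k=\sup_{s\le\theta\le s_k}\|G_\theta-G_s\|_p,$$
$$e_k=\ell_{k+1}^{-1}\mathbf 1_{(s_{k+1},s_k]},\qquad \delta_k=e_k-e_{k-1},\qquad\sigma_k=e_k+e_{k-1}.$$
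The functions $e_k$ have integral one and disjoint supports, and $\|e_k\|_{\mathbf H}=\ell_{k+1}^{-1/2}$.

**Lemma 2.5.** *Fix $n\ge0$, let $t=s_{n+1}$, and put $\Gamma_k=\mathbb E_t[D_{e_k}\eta\,W(e_k)]$ for $0\le k\le n$. Then*
$$\mu(s,t)\le C\big(o_n+\sqrt{\ell_n}\,\|\Gamma_n\|_p\big),\qquad \|\Gamma_0\|_p\le C\,\frac{o_0+\tau(s)}{\sqrt{\ell_0}},\tag{2.9}$$
*and, for $1\le k\le n$,*
$$\Gamma_k-\Gamma_{k-1}=\mathbb E_t[D_{\delta_k}\eta\,W(\sigma_k)],\qquad\|\Gamma_k-\Gamma_{k-1}\|_p\le C\,\frac{o_{k-1}}{\sqrt{\ell_{k-1}}}.\tag{2.10}$$

*Proof.* By (2.1),
$$\zeta:=\mathbb E_tD_{e_n}\eta=\mathbb E_t[\eta W(e_n)].$$
Since $e_n$ vanishes on $[0,t]$, we have $D_u\zeta=\mathbb E_t[G_uW(e_n)]$ for $u\le t$. This is clear for smooth $\eta$ and extends to $\mathbb D^{1,2}$ by (2.2).

For $u\in[s,t]$ we have $\|G_u-D_{e_n}\eta\|_p\le2o_n$. Hence (2.2) gives $\|D_u\zeta-\Gamma_n\|_p\le2o_n\ell_{n+1}^{-1/2}$. By (2.3),
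$$\mu(s,t)\le2o_n+\|\zeta-\mathbb E_s\zeta\|_p\le C\big(o_n+\sqrt{\ell_n}\,\|\Gamma_n\|_p\big).$$

Next, $G_T=D_T\xi$, so $\|D_{e_0}\eta-\mathbb E_sG_T\|_p\le2o_0+\tau(s)$. Since $\mathbb E_t[(\mathbb E_sG_T)W(e_0)]=0$, the bound on $\Gamma_0$ follows from (2.2).

Finally, $e_k$ and $e_{k-1}$ are orthogonal. Therefore (2.1) gives the symmetry
$$\mathbb E_t[D_{e_k}\eta\,W(e_{k-1})]=\mathbb E_t[\eta\,W(e_k)W(e_{k-1})]=\mathbb E_t[D_{e_{k-1}}\eta\,W(e_k)].$$
Thus the cross terms in $\mathbb E_t[D_{\delta_k}\eta\,W(\sigma_k)]$ cancel, which proves the identity in (2.10). The bound follows from (2.2) and $\|D_{\delta_k}\eta\|_p\le2o_{k-1}$. ∎

*Proof of Theorem 2.4.* Put
$$m_k=\frac{\mu(s,s_k)}{\sqrt{\ell_k}},\qquad B_n=1+\frac{\tau(s)}{\sqrt{\ell_0}}+\sum_{k\le n}\frac{\omega(\ell_k)}{\sqrt{\ell_k}}.$$
By (2.8), $o_k\le C(\omega(\ell_k)+\ell_k+\ell_km_k)$. Lemma 2.5 therefore yields
$$m_{n+1}\le C\frac{\tau(s)}{\sqrt{\ell_0}}+C\sum_{k\le n}\frac{o_k}{\sqrt{\ell_k}}\le CB_n+C\sum_{k\le n}\sqrt{\ell_k}\,m_k.$$
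Also $\mu(s,T)\le2o_0+\tau(s)$, and (2.8) gives $o_0\le C(\omega(\ell_0)+\sqrt{\ell_0})$. Hence $m_0\le CB_0$.

Since $\sum_k\sqrt{\ell_k}\le4\sqrt T$, the discrete Gronwall lemma gives $m_n\le CB_n$ for every $n$. It follows that $o_n\le C\sqrt{\ell_n}B_n$.

Given $t>s$, choose $n$ with $\ell_{n+1}<t-s\le\ell_n$. By (2.7),
$$\|Z_t-Z_s\|_p+\mu(s,t)\le o_n+2\mu(s,s_n)\le C\sqrt{t-s}\,B_n.$$
It remains to note that $\omega(\ell_k)/\sqrt{\ell_k}\le C\int_{\ell_k}^{2\ell_k}\omega(r)r^{-3/2}dr$. ∎

**Corollary 2.6.** *Under Assumption 2.1, the following are equivalent:*

1. *For some $K$, $\|Z_t-Z_s\|_p\le K\Psi(t-s)$ for all $0\le s<t\le T$.*
2. *For some $K$, $\tau(s)\le K\Psi(T-s)$ for all $s<T$.*

*Moreover, the bound in 1 always holds on compact subintervals of $[0,T)$. As $h\to0$, the function $\Psi(h)$ is of order*

- $h^\alpha$ *if $\omega(h)=Kh^\alpha$ with $\alpha<\frac12$;*
- $\sqrt h\log(1/h)$ *if $\omega(h)=K\sqrt h$;*
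- $\sqrt h$ *if $\int_0^T\omega(r)r^{-3/2}dr<\infty$.*

*Proof.* Since $Z_T=D_T\xi$, we have $\tau(s)\le2\|Z_T-Z_s\|_p$, so 1 implies 2. The converse follows from Theorem 2.4, because $\Psi(h)/\sqrt h$ is nonincreasing. The other statements are immediate. ∎

### 2.4. Data with two Malliavin derivatives

**Assumption 2.7.** Fix $2\le p<q/2$, and let $f$ be as in Lemma 2.3.

(i) Regard $\Xi=(\xi,X)$ as a random element of $\mathcal K=\mathbb R\oplus L^2([0,T];\mathcal X)$. Then $\Xi\in\mathbb D^{2,q}(\mathcal K)$, and (1.3) holds with $\Xi$ in place of $\xi$.

(ii) The function $\varpi$ is bounded and nondecreasing, and one of the following holds:

- $\varpi\equiv1$, with no further condition on $g$;
- $\varpi(0+)=0$, and $g$ is $C^1$ in $w=(x,y,z)$ with $|\nabla g(r,w)-\nabla g(r,w')|\le\varpi(|w-w'|)$.

For a deterministic generator take $X=0$. Then (i) is exactly the hypothesis of [9] on $\xi$. Define
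$$\Lambda(h)=1+\int_0^{\log(T/h)}\varpi(e^{-x})x^{-1/2}dx.$$

**Theorem 2.8.** *Under Assumption 2.7, for all $s\neq t$ in $[0,T]$,*
$$\|Z_t-Z_s\|_p\le C|t-s|^{1/2}\Lambda(|t-s|),$$
*where $C$ depends only on $p,q,T,L,K$ and $\varpi$. In particular, (1.2) holds whenever*
$$\int_0^\infty\varpi(e^{-x})x^{-1/2}dx<\infty.\tag{2.11}$$

Condition (2.11) holds if $\nabla g$ is Hölder continuous. It also holds if $\varpi(r)=O(\log^{-\gamma}(1/r))$ for some $\gamma>\frac12$.

We keep the notation of Lemma 2.5, so $t=s_{n+1}$. For $1\le k\le n$ put
$$Q_k=D_{\delta_k}\Xi,\qquad P_k=Q_kW(\sigma_k),\qquad\Sigma=\sum_{k=1}^nP_k.$$
For $0\le j\le n+1$ let $\mathcal E_j=\mathbb E^{(t,s_j]}$. These are conditional expectations along an increasing filtration, with $\mathcal E_0=\mathbb E_t$ and $\mathcal E_{n+1}$ the identity. Write $d_j=\mathcal E_{j+1}-\mathcal E_j$, and fix $q'\in(2p,q)$. We need two lemmas.

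**Lemma 2.9.** *We have $\|\mathcal E_0\Sigma\|_p\le C$ and, for $0\le j\le n$,*
$$\|d_j\Sigma\|_p\le C,\qquad\|d_j\Sigma\|_{q'}\le C\ell_j^{-1/2}.$$

*Proof.* Put $S_k=D_{e_k}D_{e_k}\Xi$, so that $\|S_k\|_q\le K$. If $k\ge j+1$, then $\sigma_k$ vanishes outside $(t,s_j]$. By (2.1) and the symmetry of $D^2\Xi$,
$$\mathcal E_jP_k=\mathcal E_jD_{\sigma_k}D_{\delta_k}\Xi=\mathcal E_j(S_k-S_{k-1}).$$
Therefore $\mathcal E_0\Sigma=\mathcal E_0(S_n-S_0)$. In the same way $\sum_{k\ge j+2}d_jP_k$ telescopes, and its $L^q$ norm is at most $4K$.

For $k\le j+1$ we use
$$D_xP_k=(D_xQ_k)W(\sigma_k)+Q_k\sigma_k(x).$$
We have $\|Q_k\|_p\le C\sqrt{\ell_k}$, $\|Q_k\|_q+\|D_xQ_k\|_q\le C$ and $|\sigma_k|\le2/\ell_k$. Hölder's inequality gives
$$\|D_xP_k\|_p\le C\ell_k^{-1/2},\qquad\|D_xP_k\|_{q'}\le C\ell_k^{-1}.$$
Since $d_jP_k=\mathcal E_{j+1}(P_k-\mathcal E_jP_k)$, estimate (2.3) yields
$$\|d_jP_k\|_p\le C\sqrt{\ell_j/\ell_k},\qquad\|d_jP_k\|_{q'}\le C\sqrt{\ell_j}/\ell_k.$$
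Summing over $k\le j+1$ completes the proof. ∎

Let $\rho_{v,r}=\exp\{\int_v^rb\,dW+\int_v^r(a-b^2/2)\,du\}$, and define
$$R_v=\big(\rho_{v,T},\ (\mathbf 1_{\{r\ge v\}}\rho_{v,r}c_r)_{r\le T}\big)\in\mathcal K.$$
The solution of (2.5) is $U_v^\theta=\mathbb E_v\langle R_v,D_\theta\Xi\rangle$. Since $a$ and $b$ are bounded, all $\mathcal F_v$-conditional moments of $\sup_r\rho_{v,r}$ are bounded by constants. For $v\ge t$ we have
$$R_t-R_v=(\rho_{t,v}-1)R_v+\big(0,\mathbf 1_{[t,v)}\rho_{t,\cdot}\,c\big).$$
Hence
$$\mathbb E_t|R_t|^4\le C,\qquad\mathbb E_t|R_t-R_v|^4\le C(v-t)^2.\tag{2.12}$$

**Lemma 2.10.** *Let $0<\epsilon<\frac14$ and $0\le j\le n$, and put $A_j=(\mathbb E_t|R_t-\mathcal E_jR_t|^2)^{1/2}$. Then $A_j\le C$. Moreover,*
$$A_j\le C\big(\varpi(\ell_j^\epsilon)+\ell_j^{\epsilon/2}\big)$$
*outside an event of probability at most $C\ell_j^{q(1/2-2\epsilon)}$.*

*Proof.* The first claim follows from (2.12). It implies the second when $\varpi\equiv1$, so assume that $g$ is $C^1$. Write $v=s_j$ and $\ell=\ell_j$.

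Let $W'$ be obtained from $W$ by replacing its increments on $(t,v]$ with independent ones. A prime denotes the same functional evaluated at $W'$. Since $\mathcal E_jR_t=\mathbb E(R_t'\,|\,W)$, Jensen's inequality and (2.12) give
$$A_j^2\le\mathbb E_t|R_t-R_t'|^2\le C\ell+C\,\mathbb E_t|R_v-R_v'|^2.$$

Put $\Theta=(X,Y,Z)$ and $\beta_r=|\nabla g(r,\Theta_r)-\nabla g(r,\Theta_r')|\le2L$. After time $v$, the processes $W$ and $W'$ have the same increments. The inequality $|\rho-\rho'|\le(\rho+\rho')|\log\rho-\log\rho'|$, together with the conditional Cauchy–Schwarz and BDG inequalities, then gives
$$\mathbb E_t|R_v-R_v'|^2\le C\Big(\mathbb E_t\int_v^T\beta_r^4\,dr\Big)^{1/2}.$$
Moreover,
$$\beta_r^4\le\varpi(\ell^\epsilon)^4+C\ell^{-2\epsilon}|\Theta_r-\Theta'_r|^2.$$
With $\lambda=(\mathbb E_t\int_0^T|\Theta_r-\Theta_r'|^2dr)^{1/2}$, we obtain
$$A_j\le C\big(\sqrt\ell+\varpi(\ell^\epsilon)+\ell^{-\epsilon/2}\sqrt\lambda\big).$$

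By (2.4) with exponent $q$, the norm $\|D_x\Theta\|_{H^q}$ is bounded uniformly in $x$. Hence (2.3) gives
$$\|\lambda\|_q\le2\|\Theta-\mathcal E_j\Theta\|_{H^q}\le C\sqrt\ell.$$
The desired bound holds on $\{\lambda\le\ell^{2\epsilon}\}$, and Markov's inequality controls the complement. ∎

*Proof of Theorem 2.8.* Assumption 2.1 holds with $\omega(h)=C\sqrt h$. Applying (2.3) to $D_\theta\xi$ and letting $\theta\to T$ gives $\tau(s)\le C\sqrt{T-s}$. By (2.8), (2.9) and Theorem 2.4,
$$o_k\le C\sqrt{\ell_k},\qquad\|\Gamma_0\|_p\le C,\qquad\mu(\theta,v)\le C(v-\theta)^{1/4}.\tag{2.13}$$

*Step 1: reduction to $\Sigma$.* Let $1\le k\le n$, $v=s_{k-1}$ and $\theta\in(s_{k+1},v]$. By (2.5) and (2.6),
$$\mathbb E_vG_\theta=\mathbb E_v\langle R_v,D_\theta\Xi\rangle+\int_\theta^v\big(a_rU_r^\theta+b_rV_r^\theta+\phi_\theta(r)\big)dr.$$
Because $D_vX$ vanishes on $[0,v)$,
$$\Big\|\int_\theta^v|\phi_\theta(r)|\,dr\Big\|_p\le L\sqrt{v-\theta}\,\|D_\theta X-D_vX\|_{H^p}\le C\ell_k.$$
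By (2.13), the whole drift integral therefore has $L^p$ norm at most $C\ell_k^{3/4}$.

Since $W(\sigma_k)$ is $\mathcal F_v$-measurable, (2.10) and (2.2) give
$$\big\|\Gamma_k-\Gamma_{k-1}-\mathbb E_t\langle R_v,P_k\rangle\big\|_p\le C\ell_k^{1/4}.$$
The conditional Hölder inequality with exponents $4,2,4$ and (2.12) give
$$\|\mathbb E_t\langle R_v-R_t,P_k\rangle\|_p\le C\ell_k^{1/2}\|Q_k\|_p\,\ell_k^{-1/2}\le C\ell_k^{1/2}.$$
Summing over $k$, we obtain
$$\|\Gamma_n\|_p\le C+\|\mathbb E_t\langle R_t,\Sigma\rangle\|_p.\tag{2.14}$$

*Step 2: summation over blocks of scales.* We have $q(1/p-1/q')>1$. Choose $\epsilon\in(0,\frac14)$ so small that
$$q\Big(\frac12-2\epsilon\Big)\Big(\frac1p-\frac1{q'}\Big)-\frac{1+\epsilon}2\ge\frac\epsilon2.\tag{2.15}$$
Set $j_0=0$ and $j_{i+1}=\lfloor(1+\epsilon)j_i\rfloor+1$. For $j_i\le n$ put
$$M_i=\sum_{j_i\le j<j_{i+1},\ j\le n}d_j\Sigma,\qquad N_i=(\mathbb E_t|M_i|^2)^{1/2}.$$
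Then $\Sigma=\mathcal E_0\Sigma+\sum_iM_i$ and $\mathcal E_{j_i}M_i=0$. Consequently,
$$|\mathbb E_t\langle R_t,\Sigma\rangle|\le C|\mathcal E_0\Sigma|+\sum_iA_{j_i}N_i.$$

Write $\ell=\ell_{j_i}$. Within the $i$th block we have $\ell_j\ge T^{-\epsilon}\ell^{1+\epsilon}$. The conditional orthogonality of martingale differences and Lemma 2.9 give
$$\|N_i\|_p\le\Big(\sum_j\|d_j\Sigma\|_p^2\Big)^{1/2}\le C\sqrt{1+j_i},\qquad\|N_i\|_{q'}\le C\ell^{-(1+\epsilon)/2}.$$
Apply Lemma 2.10, using Hölder's inequality and (2.15) on the exceptional event. This gives
$$\|A_{j_i}N_i\|_p\le C\big(\varpi(\ell^\epsilon)+\ell^{\epsilon/2}\big)\sqrt{1+j_i}.$$

Since $\ell\le T2^{-j_i}$, the terms $\ell^{\epsilon/2}\sqrt{1+j_i}$ have a bounded sum. For all but a bounded number of indices $i$, we also have $\ell^\epsilon\le e^{-\epsilon j_i/2}$, and then
$$\varpi(\ell^\epsilon)\sqrt{1+j_i}\le C\int_{\epsilon j_i/4}^{\epsilon j_i/2}\varpi(e^{-x})x^{-1/2}dx.$$
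These intervals of integration have bounded overlap, because $j_{i+1}\ge(1+\epsilon)j_i$. They lie in $[0,\log(T/\ell_n)]$. By (2.14), $\|\Gamma_n\|_p\le C\Lambda(\ell_n)$.

*Step 3: conclusion.* If $\ell_{n+2}<h\le\ell_{n+1}$ for some $n\ge0$, then (2.7), (2.9) and (2.13) give
$$\|Z_{s+h}-Z_s\|_p\le o_{n+1}+\mu(s,s_{n+1})\le C\sqrt h\,\Lambda(h).$$
If $h>\ell_1$, the left-hand side is at most $3o_0+\tau(s)\le C\sqrt h$. ∎

### 2.5. Examples

The first example is an application, and the others establish sharpness. The *tent* on an interval is the piecewise linear function equal to one at its midpoint and to zero at and beyond its endpoints. For $j\ge1$ put $\psi_j(u)=(1-2^ju)^+$. We repeatedly use the elementary bound
$$\sum_j2^{-j}\min(1,2^jh)^2\le Ch.\tag{2.16}$$

**Example 2.11 (rough volatility).** Let $B_t=\int_0^t(t-u)^{H-1/2}dW_u$ with $0<H<\frac12$. Take $\xi=\varphi(\int_0^T\sigma(B_t)\,dW_t)$, where $\varphi$ is Lipschitz and $\sigma\in C^1$ has a bounded derivative. Then $D_\theta\xi$ is a fixed bounded random variable times
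$$\sigma(B_\theta)+\int_\theta^T\sigma'(B_t)(t-\theta)^{H-1/2}dW_t.$$
By the BDG inequality we may take $\omega(h)=Ch^H$. Thus, for every deterministic Lipschitz generator with $f(\cdot,0,0)\in L^2$, the process $Z$ is locally $H$-Hölder continuous on $[0,T)$ in every $L^p$. Condition (1.3) fails here in general.

**Example 2.12 (Theorem 2.4 is sharp).** Suppose that, for some $\epsilon\in(0,\frac12)$, the function $\omega(r)r^{-\epsilon}$ is nondecreasing and $\omega(r)r^{\epsilon-1}$ is nonincreasing on $(0,\infty)$. This includes $\omega(r)=r^\alpha$ for $0<\alpha<1$. Take $f=0$ and
$$\kappa(x)=\int_{|x|}^{2T}\frac{\omega(r)}{r^{3/2}}\,dr,\qquad Z_t=\int_0^t\kappa(t-u)\,dW_u,\qquad\xi=\int_0^TZ_t\,dW_t.$$
Then $D_\theta\xi=\int_0^T\kappa(\theta-u)\,dW_u$. The monotonicity assumptions give
$$|\kappa(x)-\kappa(3h)|\le C\omega(h)h^{-\epsilon}|x|^{\epsilon-1/2}\quad(|x|\le3h),$$
$$|\kappa'(x)|\le\omega(h)h^{\epsilon-1}|x|^{-1/2-\epsilon}\quad(|x|\ge h).$$
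Splitting the integral at $|x|=2h$, we get $\|\kappa(\cdot+h)-\kappa\|_{L^2(\mathbb R)}\le C\omega(h)$. Since $D\xi$ is Gaussian, Assumption 2.1 holds for every $p$ with modulus $C_p\omega$. On the other hand, with $h=t-s$,
$$\|Z_t-\mathbb E_sZ_t\|_2^2=\int_0^h\kappa(x)^2dx\ge h\kappa(h)^2\ge c\,\Psi(h)^2.$$
Therefore $\|Z_t-Z_s\|_p\ge c\Psi(t-s)$ for all $s<t$. Also $\mathcal R(\pi)\ge c\Psi(|\pi|)^2$ for uniform partitions.

**Example 2.13 (condition (2.11) is necessary).** Let $\varpi$ be bounded, nondecreasing and concave, with $\varpi(0+)=0$, and suppose that (2.11) fails. For $i\ge0$ put
$$v_i=\varpi\big(2^{-2^{i+2}}\big),\qquad\beta_i=(v_i^2-v_{i+1}^2)^{1/2},\qquad \alpha_j=2^{-i/2}\beta_i\quad(2^i\le j<2^{i+1}).$$
By monotonicity of $\varpi$, we have $\sum_i2^{i/2}v_i=\infty$. Since $v_i\le\sum_{i'\ge i}\beta_{i'}$, it follows that
$$\sum_j\alpha_j=\sum_i2^{i/2}\beta_i=\infty.$$
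Also $\sum_{j'\ge j}\alpha_{j'}^2\le\varpi(4^{-j})^2$.

Take $T=2$, $\xi=0$, $\mathcal X=\ell^2(\mathbb N)$, and
$$X_t=\Big(2^{-j/2}\int_0^t\psi_j\,dW\Big)_{j\ge1},\qquad g(t,x)=\mathbf 1_{\{t\ge1\}}\sum_j\alpha_j2^{-j}\big(1-\cos(2^jx_j)\big).$$
Assumption 2.7(i) holds by (2.16). If $|x-x'|\le2^{-J}$, then
$$|\nabla g(t,x)-\nabla g(t,x')|^2\le4\sum_{j\ge J/2}\alpha_j^2+\sum_{j<J/2}4^{j-J}\alpha_j^2\le C\varpi(2^{-J})^2.$$
In the second sum we used $\alpha_j\le\varpi(4^{-j})\le2^{J-2j}\varpi(2^{-J})$, which follows from concavity. After multiplying $g$ by a constant, (ii) therefore holds.

For $h\le1$ we have
$$Z_h=\sum_j\alpha_j2^{-j/2}\psi_j(h)\,\mathbb E_h\sin\big(2^{j/2}W(\psi_j)\big).$$
Each $2^{j/2}W(\psi_j)$ has variance $\frac13$, so integration by parts gives
$$\mathbb E[Z_hW_h]=e^{-1/6}\sum_j\alpha_j\psi_j(h)\int_0^h\psi_j(u)\,du\ge ch\sum_{2^jh\le1/2}\alpha_j.$$
Since $Z_0$ is deterministic, $\|Z_h-Z_0\|_2\ge h^{-1/2}\mathbb E[Z_hW_h]$. Thus (1.2) fails.

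**Example 2.14 (deterministic generators).** Let $0\le\gamma\le\frac12$, and put
$$\varpi(r)=\big(1+\log^+(1/r)\big)^{-\gamma},\qquad f(z)=\int_0^{z^+}\varpi(r)\,dr.$$
For $\gamma=0$ this is $f(z)=z^+$. For $\gamma>0$, the derivative $f'$ has modulus $\varpi$, because $\varpi(r)/r$ is nonincreasing.

Take $T=2$. For $j$ in some set of positive integers, choose weights $w_j\ge2^{-j/2}$ with $\sum w_j\le1$. Let $\vartheta_j$ be tents on disjoint subintervals of $[1,2]$ of lengths $w_j$. Define
$$\kappa(r,u)=\sum_j\sqrt{2^{-j}/w_j}\;\vartheta_j(r)\psi_j(u),\qquad\zeta_r=-\int_0^1\kappa(r,u)\,dW_u,\qquad\xi=\int_1^2\zeta_r\,dW_r.$$

We first check (1.3). The second derivative of $\xi$ is deterministic and bounded by one. On $[0,1]$, the Gaussian process $D_u\xi=-\int_1^2\kappa(r,u)\,dW_r$ is $\frac12$-Hölder in $L^2$, by (2.16). On $[1,2]$, the Gaussian process $D_r\xi=\zeta_r$ is Lipschitz in $L^2$, because $2^{-j}w_j^{-3/2}\le1$. Both vanish at time $1$. Hence (1.3) holds for all $p,q$, with constants independent of the weights.

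The solution is explicit. On $[1,2]$ we have $Z_t=\zeta_t$, so $Y_1=\int_1^2f(\zeta_r)\,dr$. On $[0,1]$ we have $Y_t=\mathbb E_tY_1$, because the corresponding integrand
$$Z_t=-\int_1^2\kappa(r,t)\,\mathbb E_tf'(\zeta_r)\,dr$$
is nonpositive and therefore $f(Z_t)=0$.

Let $\nu_r=\|\zeta_r\|_2$. Gaussian regression and the bound $\mathbb E[\zeta_rf'(\zeta_r)]\ge c\nu_r\varpi(\nu_r)$ give
$$\mathbb E[Z_hW_h]\ge ch\int_{\{\nu_r>0\}}\kappa(r,h)^2\,\frac{\varpi(\nu_r)}{\nu_r}\,dr.$$
Suppose that $2^jh\le\frac12$ and $\vartheta_j(r)\ge\frac12$. Then $\nu_r\asymp2^{-j}w_j^{-1/2}$, and the integrand is at least $cj^{-\gamma}w_j^{-1/2}$. Consequently,
$$\|Z_h-Z_0\|_2\ge c\sqrt h\sum_{2^jh\le1/2}j^{-\gamma}\sqrt{w_j}.$$

First take $w_j=1/N$ for $N<j\le2N$, and $h=2^{-2N-1}$. The lower bound is $c\sqrt h\log^{1/2-\gamma}(1/h)$. For $\gamma<\frac12$ this is the order of $\sqrt h\,\Lambda(h)$, so the bound of Theorem 2.8 is sharp over the class.

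Next take $w_j=1/(j\log^2j)$ for all large $j$. This gives a single terminal value for which (1.2) fails for every $\gamma\le\frac12$.

**Example 2.15 (failure of the mean-square estimate).** Let $f(z)=z^+$, $T=3$, $p=2$ and $q>4$. Fix an integer $m>q$, and put $\mathbf N=(W(u_1),\dots,W(u_m))$, where the $u_i$ are smooth, orthonormal and supported in $(0,1)$.

For each $k\ge1$, divide $[1,2]$ into $2^{mk}$ equal intervals $I$, which we call generation $k$. Divide $[\frac1{k+1},\frac1k]\times[0,1]^{m-1}$ into $2^{mk}$ boxes $B_I$ by cutting each side into $2^k$ equal parts. Let $\chi_I$ be a fixed nonnegative smooth bump, rescaled to the interior of $B_I$ and evaluated at $\mathbf N$. The variables $\chi_I$ have disjoint supports, and $k^2\,\mathbb E\chi_I^2\asymp|I|$.

Let $\vartheta_I$ be the tent on $I$, and let $\vartheta$ be twice the tent on $[2,3]$. Set
$$\zeta=-\sum_k\sum_Ik\,\chi_IW(\vartheta_I),\qquad\xi=\zeta\,W(\vartheta).$$

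We check (1.3). The derivatives of the $k$th summand of $\zeta$ with respect to $\mathbf N$, up to order two, have $L^q$ norm at most $Ck^54^k2^{-mk/2}$. For $v\in[1,2]$, the derivative $D_v$ of this summand and its gradient in $\mathbf N$ have $L^q$ norm at most $Ck^32^k2^{-mk/q}$. Both bounds are summable in $k$. For $v,v'\in[1,2]$ we have $D_vD_{v'}\zeta=0$, and disjointness and (2.16) give
$$\|D_v\zeta-D_{v'}\zeta\|_2^2\le C\sum_k2^{-mk}\min(1,2^{mk}|v-v'|)^2\le C|v-v'|.$$
On $[0,1]$, the process $D\zeta$ is Lipschitz in $L^2$. It vanishes at time $1$ and on $[2,3]$. Since $W(\vartheta)$ is independent of $\mathcal F_2$, condition (1.3) follows.

As in Example 2.14, $Y_2=\zeta^+$, and for $t\in[1,2]$,
$$Z_t=-\sum_{k,I}k\,\chi_I\,\vartheta_I(t)\,\mathbb E_t\mathbf 1_{\{W(\vartheta_I)<0\}}\le0.$$
The first chaos component of the indicator is $-W(\vartheta_I)/(\sqrt{2\pi}\,\|\vartheta_I\|_{\mathbf H})$. Hence, for $1\le s<t\le2$,
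$$\|Z_t-\mathbb E_sZ_t\|_2^2\ge c\sum_{k,I}\vartheta_I(t)^2\int_s^t\vartheta_I(u)^2du.$$

Let $\pi$ be uniform with small step $h$. If $|I|\ge8h$, the cells of $\pi$ contained in the middle half of $I$ have total length at least $|I|/4$. Each generation with $2^{-mk}\ge8h$ therefore contributes at least $ch$ to $\mathcal R(\pi)$. Thus
$$\mathcal R(\pi)\ge c\,|\pi|\log(1/|\pi|).$$

## 3. An explicit scheme for BSDEs

Let $\pi$ be an arbitrary partition. Write $\Delta_i=t_{i+1}-t_i$ and $\Delta W_i=W_{t_{i+1}}-W_{t_i}$. Starting from $Y_N^\pi=\xi$, define
$$Z_i^\pi=\frac1{\Delta_i}\mathbb E_{t_i}[Y_{i+1}^\pi\Delta W_i],\qquad Y_i^\pi=\mathbb E_{t_i}\Big[Y_{i+1}^\pi+\int_{t_i}^{t_{i+1}}f(r,Y_{i+1}^\pi,Z_i^\pi)\,dr\Big].$$
The error is
$$\operatorname{Err}(\pi)=\max_i\|Y_{t_i}-Y_i^\pi\|_2^2+\sum_i\int_{t_i}^{t_{i+1}}\|Z_r-Z_i^\pi\|_2^2\,dr.$$

**Theorem 3.1.** *Let $|\pi|$ be sufficiently small.*

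*(a) Under Assumption 2.1 with $\omega(h)=Kh^\alpha$,*
$$\operatorname{Err}(\pi)\le\begin{cases}C|\pi|^{2\alpha},&0<\alpha<\frac12,\\ C|\pi|\log^2(1/|\pi|),&\alpha=\frac12.\end{cases}$$

*(b) Under Assumption 2.7, $\operatorname{Err}(\pi)\le C|\pi|\Lambda(|\pi|)^2$. This is $O(|\pi|\log(1/|\pi|))$ for every Lipschitz $g$, and $O(|\pi|)$ under (2.11).*

*The rates in (a) are optimal, and so is the Lipschitz rate in (b) when $p=2$. The lower bounds apply to every approximation of $Z$ that is constant and $\mathcal F_{t_i}$-measurable on each interval $[t_i,t_{i+1})$ of a uniform partition.*

*Proof.* We first show that
$$\mathcal R(\pi)\le\operatorname{Err}(\pi)\le C\big(\mathcal R(\pi)+|\pi|\big).\tag{3.1}$$
The lower bound holds because $\bar Z_i$ is an orthogonal projection. For the upper bound we follow the standard argument of [2, 14]. Put
$$y_i=Y_{t_i}-Y_i^\pi,\qquad z_i=\bar Z_i-Z_i^\pi,\qquad F_i=\int_{t_i}^{t_{i+1}}f(r,Y_r,Z_r)\,dr,$$
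$$r_i=\int_{t_i}^{t_{i+1}}\big(\|Y_r-Y_{t_{i+1}}\|_2^2+\|Z_r-\bar Z_i\|_2^2\big)dr.$$
Since $\Delta_iz_i=\mathbb E_{t_i}[(y_{i+1}+F_i)\Delta W_i]$, we have
$$\Delta_i\|z_i\|_2^2\le2\big(\|y_{i+1}\|_2^2-\|\mathbb E_{t_i}y_{i+1}\|_2^2\big)+2\|F_i\|_2^2.$$
Let $\lambda=32L^2$ and $|\pi|\le1/\lambda$. The Lipschitz condition and Young's inequality give
$$\|y_i\|_2^2\le(1+\lambda\Delta_i)\|\mathbb E_{t_i}y_{i+1}\|_2^2+\tfrac14\big(\Delta_i\|y_{i+1}\|_2^2+\Delta_i\|z_i\|_2^2+r_i\big).$$
Combining these inequalities, we obtain
$$\|y_i\|_2^2+\tfrac14\Delta_i\|z_i\|_2^2\le(1+C\Delta_i)\|y_{i+1}\|_2^2+\|F_i\|_2^2+r_i.$$
By (1.1), $\sum_i(\|F_i\|_2^2+r_i)\le\mathcal R(\pi)+C|\pi|$. Gronwall's lemma now proves (3.1).

Next,
$$\mathcal R(\pi)\le\sum_i\int_{t_i}^{t_{i+1}}\|Z_r-Z_{t_i}\|_2^2\,dr.$$
In case (a), apply Theorem 2.4. Since $\tau$ is bounded, its terminal term contributes at most
$$C\int_0^T\min\Big(1,\frac{|\pi|}{T-r}\Big)dr\le C|\pi|\log(eT/|\pi|),$$
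which is absorbed in the stated rates.

In case (b), apply Theorem 2.8 and the inequality
$$\Lambda(h)\le\Lambda(|\pi|)+C\sqrt{\log(|\pi|/h)},\qquad h\le|\pi|.$$

The lower bounds follow from Examples 2.12 and 2.15. ∎

**Remark 3.2.** We note three limitations.

1. Theorem 2.8 requires the form $g(t,X_t,y,z)$. For the other random generators allowed in [9], only Theorem 2.4 applies.
2. Our results do not contain Zhang's theorem [14], which exploits the diffusion structure.
3. Example 2.14 settles the pointwise question for every $p$, but Example 2.15 uses $p=2$. We do not know whether $\mathcal R(\pi)\le K|\pi|$ holds for every Lipschitz $g$ when Assumption 2.7 is imposed with some $p>2$.
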